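\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\fD}{\mathfrak D}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\md}{\mathrm{mod}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Spf}{Spf}
\newcommand{\sub}[1]{\par\medskip\noindent{\bf #1}\ }

\title{Moduli interpretation and smoothness in mixed characteristic $(0,2)$ of hermitian orthogonal Shimura varieties of PEL type}
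\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Consider a PEL datum of type D whose algebra is unramified at $2$, together with a self-dual lattice. We add to Kottwitz's moduli problem one explicit closed condition on the $2$-torsion, and we prove that the resulting scheme is smooth over $\Z_{(2)}$. This gives a moduli interpretation, over arbitrary bases, of the integral canonical models constructed by Vasiu. We show that the closure of the Shimura variety in the Siegel moduli scheme is smooth if and only if the lattice is even. For even lattices, Kottwitz's original scheme is flat if and only if $2$ splits completely in the center of the algebra. For hereditary orders of any type and ramification, the same condition yields a local model theorem at $2$.

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $2$, with Witt ring $W(k)$ and Frobenius $\sigma$. Let $D$ be a $2$-divisible group over a scheme $S$, with dual $D^{\rm t}$. A homomorphism $b:D\to D^{\rm t}$ defines pairings $e_N:D[N]\times D[N]\to\mu_N$, where $N$ runs through the powers of $2$. They satisfy
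\[
e_{NN'}(x,y)=e_N(x,N'y)\qquad (x\in D[N],\ y\in D[NN']).
\]
We call $b$ \emph{symmetric} if every $e_N$ is symmetric. A symmetric bilinear form on a module over a $2$-torsion free ring is called \emph{even} if its values on the diagonal are divisible by $2$.

\sub{1.1. Even pairings.}
The deformation space $\fD_+$ of a symmetric isomorphism $b:D\to D^{\rm t}$ over $k$ is in general singular. Vasiu [18, Subsect.~1.1] raised the problem of finding the correct smooth subspace $\fD_{++}$ of it. The obvious condition $e_2(x,x)=1$ is too weak in characteristic $2$, cf.\ [18, Ex.~2.2.2]. We use a stronger one.

\sub{1.1.1. Definition.}
A symmetric homomorphism $b:D\to D^{\rm t}$ is \emph{even} if, Zariski locally on $S$, there is an invertible function $c$ on the scheme $D[2]\times_SD[2]$ such that
\[
e_2(x,y)=c(x,y)/c(y,x).
\]
No compatibility of $c$ with the group law is required.

\sub{1.1.2. Theorem.}
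{\it Let $b:D\to D^{\rm t}$ be a symmetric isomorphism over $k$. Let a finite \'etale $\Z_2$-algebra $\cO$ act on $D$, with $ba=a^{\rm t}b$ for $a\in\cO$. For each homomorphism $i:\cO\to k$, let $n_i$ be the dimension of the $i$-part of $\Lie(D^{\rm t})$. Let $\fD_+$ be the deformation space of $(D,\cO,b)$ over $W(k)$.

{\bf (a)} The isomorphism $b$ is even if and only if the form it induces on the Dieudonn\'e module of $D$ is even.

{\bf (b)} If $b$ is even, then the even deformations form a closed formal subscheme $\fD_{++}$ of $\fD_+$ which is formally smooth over $W(k)$ of relative dimension $\sum_i n_i(n_i-1)/2$.

{\bf (c)} A deformation over a flat $W(k)$-algebra is even if and only if $e_2$ is alternating on the generic fibre.}

\sub{1.2. Previous works.}
The results closest to ours are the following.

\sub{1.2.1.}
Kottwitz [11, Sect.~5] proved that unramified PEL moduli problems are smooth, with the exception of the case (D) at the prime $2$. The local model theory of Rapoport and Zink [17] assumes $p\neq2$ for polarized data. Flat moduli schemes of type D with parahoric level were obtained by Yang, Zachos, and Zhao [23], again for $p\ne2$. At $p=2$, Kirch [8] corrected the local moduli problem for ramified ${\bf GU}(1,1)$.

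\sub{1.2.2.}
In the case (D) at $2$, Vasiu [18, Thm.~1.4] proved that the closure $\cN$ of the Shimura variety in the Siegel moduli scheme is smooth when the group scheme over $\Z_2$ is a split ${\bf GSO}_{2n}$. He also identified the Dieudonn\'e modules at points of $\cN$ as symplectic modules. In [19] he proved that the normalization of $\cN$ is smooth whenever the group scheme is reductive.

\sub{1.2.3.}
Kim and Madapusi Pera [7] constructed $2$-adic integral canonical models for all Shimura varieties of abelian type with hyperspecial level. Xu [21] removes the normalization from the construction in the Hodge type case. Yang [22] treats some parahoric levels at $2$. Madapusi and Youcis [12] characterize the hyperspecial models through formally \'etale maps to the stacks of Gardner and Madapusi [5], and they describe the points of these models with values in normal flat schemes.

Thus the existence of the smooth models is known. To our knowledge, no moduli problem of abelian schemes that represents them was available in the case (D) at $2$. The same goes for a converse to Vasiu's theorem and for a flatness criterion for Kottwitz's scheme.

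\sub{1.3. PEL situations.}
Let $B$ be a simple $\Q$-algebra with center $F$ and positive involution $*$, such that $B\otimes\mathbf R$ is a product of matrix algebras over Hamilton's quaternions. Let $(W,\psi)$ be a symplectic space over $\Q$ with a $B$-action satisfying $\psi(ax,y)=\psi(x,a^*y)$. Let $G_1$ be its group of $B$-linear similitudes, $G$ the identity component of $G_1$, and $(G,\cX)$ an associated Shimura pair. We assume that $G$ is not a torus. Then $G^{\rm der}_{\mathbf C}$ is a product of groups ${\bf SO}_{2n}$ with $n\ge2$, and
\[
d:=\dim\cX=[F:\Q]\,n(n-1)/2 .
\]
Let $\cB\subset B$ be a $*$-stable $\Z_{(2)}$-order such that $\cB\otimes W(k)$ is a product of matrix algebras. Let $L\subset W$ be a self-dual lattice such that $L_{(2)}:=L\otimes\Z_{(2)}$ is $\cB$-stable. Let $G_{\Z_{(2)}}$ be the schematic closure of $G$ in ${\bf GSp}(L_{(2)},\psi)$, and put $H_2:=G_{\Z_{(2)}}(\Z_2)$. These are the axioms (i) to (iii) of [18, Subsect.~1.3]. We do not assume that $G_{\Z_{(2)}}$ is reductive, and we make no splitting assumption. Put
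\[
\cB^-:=\{\beta\in\cB\mid\beta^*=-\beta\}.
\]
For $\beta\in\cB^-$ the form $\psi(x,\beta y)$ on $L_{(2)}$ is symmetric. We call $L$ \emph{even} if all these forms are even.

Let $H\subset G_1(\mathbf A_f^{(2)})$ be a sufficiently small compact open subgroup. Let $\cN^{\md}_H$ be the quasi-projective $\Z_{(2)}$-scheme of [11, Sect.~5]. It classifies abelian schemes $A$ up to prime-to-$2$ isogeny, with a $\cB$-action, a compatible prime-to-$2$ polarization $\lambda$ up to scalars, and a level $H$ structure. (The determinant condition is automatic, see Subsection 4.1.) For $\beta\in\cB^-$ the homomorphism $\lambda\beta:A[2^\infty]\to A[2^\infty]^{\rm t}$ is symmetric. We define $\cN_H^{\ev}\subset\cN_H^{\md}$ by the condition
\begin{center}
$\lambda\beta$ is even for every $\beta\in\cB^-$.
\end{center}
It is a closed subscheme by Lemma 2.1. We omit $H$ to denote the projective limits over $H$.

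Let $v$ be a prime above $2$ of the reflex field, with local ring $O_{(v)}$. Let $\cM$ be the Siegel moduli scheme of $(L,\psi)$ with full level away from $2$. Then $\Sh(G,\cX)/H_2$ is closed in the generic fibre of $\cM_{O_{(v)}}$, by [9, Lem.~2.1.2]. Let $\cN$ be its schematic closure in $\cM_{O_{(v)}}$. It is a closed subscheme of $\cN^{\md}_{O_{(v)}}$, and it is a pro-\'etale cover of a flat $O_{(v)}$-scheme of finite type. (See [18, Subsect.~4.1]; these two facts do not use reductivity.) We say that $\cN$ is \emph{smooth} if that scheme of finite type is smooth. In the words of [18], this means that $\cN$ is regular and formally smooth over $O_{(v)}$.

\sub{1.4. Main Theorem.}
{\it In the situation of Subsection 1.3 the following four properties hold.

{\bf (a)} The scheme $\cN_H^{\ev}$ is smooth over $\Z_{(2)}$ of relative dimension $d$. If $L$ is even, then $\cN$ is a union of connected components of $\cN^{\ev}_{O_{(v)}}$.

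{\bf (b)} Suppose $L$ is even. Let $y\in\cN_H^{\md}(k)$, and let $M_y^\vee$ be the covariant Dieudonn\'e module of its abelian variety. Then $y\in\cN_H^{\ev}(k)$ if and only if there is a symplectic $\cB\otimes W(k)$-linear isomorphism $L\otimes W(k)\simeq M_y^\vee$.

{\bf (c)} The following are equivalent: $\cN$ is smooth; $L$ is even; $G_{\Z_{(2)}}$ is reductive.

{\bf (d)} If $2$ splits completely in $F$, then $\cN_H^{\md}$ is a flat local complete intersection over $\Z_{(2)}$. If $2$ does not split completely in $F$ and $L$ is even, then $\cN_H^{\md}$ is not flat over $\Z_{(2)}$.}

\medskip
Parts (a) and (b) contain the main theorems of [18] and [19], and they extend Kottwitz's moduli interpretation to the case he excluded. Part (c) shows that the reductivity axiom of [18] is exactly what smoothness requires.

\sub{1.4.1. Example.}
Suppose $F=\Q$ and $y$ is ordinary. In Serre--Tate coordinates [6], the completion of $\cN_H^{\md}$ at $y$ is given by the equations $q_{jl}q_{lj}=1$ for $1\le j,l\le n$. Thus it is $\widehat{\mathbf G}_m^{\,d}\times\mu_2^n$, which is flat and not smooth. In particular, one cannot obtain $\cN_H^{\ev}$ by taking the closure of the generic fibre of $\cN_H^{\md}$.

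\medskip
The definitions of $\cN_H^{\md}$ and $\cN_H^{\ev}$, taken without determinant condition, make sense for every PEL datum and every $*$-stable order. In this generality evenness is still governed by linear algebra.

\sub{1.5. Theorem.}
{\it Let $\cB$ be any $*$-stable $\Z_{(2)}$-order in a semisimple $\Q$-algebra with positive involution. Let $y\in\cN_H^{\ev}(k)$, and assume that $M_y^\vee$ is projective over $\cB\otimes W(k)$; this is automatic if $\cB$ is hereditary. Let $\psi_y$ be the symplectic form on $M_y^\vee$. Then the quadratic forms $q_\beta(x):=\psi_y(x,\beta x)/2$, $\beta\in\cB^-$, take values in $W(k)$. Let $\cL_y$ be the projective $W(k)$-scheme of $\cB$-stable Lagrangian direct summands of $M_y^\vee$ on which every $q_\beta$ vanishes. Then the completion of $\cN^{\ev}_{H,W(k)}$ at $y$ is isomorphic to the completion of $\cL_y$ at the Hodge filtration of $y$.}

\medskip
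We make no claim about the flatness of $\cL_y$ in ramified cases.

\sub{1.6. On the ideas and contents.}
The main new point is that the obstruction to remaining even varies, with the lift of $D$, by the diagonal of the Grothendieck--Messing class (Lemma 3.3). This removes exactly the superfluous tangent directions of $\fD_+$. Neither the theory of ordinary points nor the existence of integral canonical models is used.

Several tools are borrowed. The lift of twice a homomorphism in Subsection 3.1 is Drinfeld's device [6, Sect.~1.1]. The rank condition of Lemma 2.1 resembles the wedge condition of Pappas [15]. Over a field, Definition 1.1.1 parallels the trivialization of an $R$-matrix by a pseudotwist, whose failure in characteristic $2$ is studied by Etingof and Gelaki [3]. For related subtleties of polarizations on truncated $2$-divisible groups, see [1, Sect.~4.1.2] and [5, Sect.~11.6]. The Dieudonn\'e module computations of Subsection 3.5 follow [18, Lem.~2.2.3 and Subsects.~6.1, 6.2]. Lemma 5.1 is the usual special point argument, cf.\ [10]. Section 7 uses Wall's description of quadratic forms [20] and the local model argument of [2] and [17].

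Sections 2 and 3 prove Theorem 1.1.2. Sections 4 to 6 prove the Main Theorem, and Section 7 proves Theorem 1.5.

\section{Cocycles and coboundaries}

Let $Z$ be a finite locally free $S$-scheme of rank $r$. We write $\tau$ for the exchange of the two factors of $Z\times_SZ$, or of a tensor square. A unit $e$ on $Z\times_SZ$ is a \emph{cocycle} if $ee^\tau=1$. It is a \emph{coboundary} if, Zariski locally on $S$, it equals $c/c^\tau$ for some unit $c$. Coboundaries are stable under products and pull backs. The pairing $e_2$ of a symmetric homomorphism is a cocycle, because $e_2^2=1$. Note that $u+u^{\rm t}$ is even for every $u:D\to D^{\rm t}$.

\sub{2.1. Lemma.}
{\it Let $e$ be a cocycle, put $m:=r(r-1)/2$, and let $T$ be the $\cO_S$-linear endomorphism $f\mapsto f-ef^\tau$ of $\cO_{Z\times Z}$. Then $e$ is a coboundary if and only if $\bigwedge^{m+1}T=0$. Thus being a coboundary is represented by a closed subscheme of $S$. If $Z$ is \'etale over $S$, then $e$ is a coboundary if and only if $e(x,x)=1$.}

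\begin{proof}
If $e=c/c^\tau$, then multiplication by $c$ conjugates $1-\tau$ into $T$, and the image of $1-\tau$ is a direct summand of rank $m$. So $\bigwedge^{m+1}T=0$. For the converse we must find a unit in $\Ker T$, locally on $S$.

First let $S$ be the spectrum of an algebraically closed field. We claim that $T$ has rank at least $m$, and that $\Ker T$ contains a unit if the rank is $m$. Let $Z_j$ be the connected components of $Z$, of ranks $r_j$. For $j\ne l$, the restriction of $T$ to $(Z_j\times Z_l)\sqcup(Z_l\times Z_j)$ has rank $r_jr_l$ and kills the unit $(1,e)$.

On $Z_j\times Z_j$ we filter by the powers of the maximal ideal. The associated graded ring is the tensor square of that of $Z_j$, and ${\rm gr}\,T=1-e_0\tau$, where $e_0=\pm1$ is the value of $e$ at the closed point. The rank of ${\rm gr}\,T$ is $r_j(r_j-1)/2$ if $e_0=1$, and it is larger otherwise. The rank of $T$ is at least that of ${\rm gr}\,T$. If the rank of $T$ on $Z_j\times Z_j$ equals $r_j(r_j-1)/2$, then $e_0=1$ and ${\rm gr}(\Ker T)=\Ker({\rm gr}\,T)$ contains $1$. Summing over the components proves the claim.

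Now assume $\bigwedge^{m+1}T=0$. Over an arbitrary field, $\Ker T$ is a module over the artinian ring of $\tau$-invariant functions. Over the algebraic closure it is freely generated by a unit. Hence it is free of rank one, and any generator is a unit. Over a local ring, the claim shows that some $m\times m$ minor of $T$ is invertible. As the larger minors vanish, $\Ker T$ is a direct summand whose formation commutes with base change. So a unit in the kernel over the residue field lifts, and it spreads to a neighbourhood in $S$.

For the last assertion we may assume that $Z$ is constant, since the rank condition is local for the \'etale topology. Order the points of $Z$. If $e(x,x)=1$, take $c(x,y)=e(x,y)$ for $x<y$ and $c(x,y)=1$ otherwise. The other implication is clear.
\end{proof}

Theorem 1.1.2 (c) follows at once, because a closed condition on a flat $W(k)$-scheme can be checked on the generic fibre.

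\sub{2.2. The diagonal of a symmetric tensor.}
Let $P$ be a finite dimensional $k$-vector space with basis $(p_j)$, and let $P^{(2)}$ be its Frobenius twist. For a symmetric tensor $u=\sum u_{jl}\,p_j\otimes p_l$ put
\[
\delta(u):=\sum u_{jj}\,p_j^{(2)}\in P^{(2)}.
\]
The map $\delta$ is linear and surjective. Its kernel consists of the tensors $z+z^\tau$, which we call \emph{alternating}. As $\delta(p\otimes p)=p^{(2)}$ for all $p$, the map $\delta$ is independent of the basis and functorial in $P$.

A \emph{small extension} is a surjection $R'\to R$ of artinian local $W(k)$-algebras with residue field $k$, whose kernel is generated by a non-zero element $\eps$ killed by the maximal ideal. Thus $2\eps=\eps^2=0$. Let $Z$ be finite and flat over $R'$, and let $e$ be a cocycle on $Z\times Z$ whose reduction to $R$ is a coboundary. We can choose a unit $c$ on $Z\times Z$ such that
\[
e\,c^\tau/c=1+\eps u,\qquad u\in\cO(Z_k)\otimes\cO(Z_k).
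\]
The cocycle relation shows that $u$ is symmetric. Put $\theta(e):=\delta(u)\in\cO(Z_k)^{(2)}$.

\sub{2.3. Lemma.}
{\it The element $\theta(e)$ does not depend on $c$. It is additive in $e$ and compatible with pull backs. It vanishes if and only if $e$ is a coboundary.}

\begin{proof}
The ratio of two choices of $c$ is $\tau$-invariant modulo $\eps$. Invariant functions lift to invariant functions, because $\cO(Z)$ is free. So the ratio is an invariant unit times some $1+\eps z$, and $u$ changes by $z+z^\tau$. This proves independence, and the two compatibilities follow. A coboundary has $\theta=0$. Conversely, if $u=z+z^\tau$, then $e=c'/c'^\tau$ with $c'=c(1+\eps z)$.
\end{proof}

\section{Deformations of even pairings}

Until Subsection 3.5 we fix a small extension $R'\to R$. For a $2$-divisible group $D$ put $P(D):=\Hom(D_k[2],\mathbf G_a)=\Lie(D_k^{\rm t})$. This is the space of primitive elements of $\cO(D_k[2])$.

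\sub{3.1. Obstructions.}
Let $D'$ and $C'$ be $2$-divisible groups over $R'$, and let $f:D\to C$ be a homomorphism between their reductions to $R$. Let $0\to V(D')\to\mathbf E(D')\to D'\to0$ be the universal vector extension. We give $(\eps)$ the trivial divided powers. By [13, Ch.~IV, Thm.~2.2], $\mathbf E(f)$ has a canonical lift $\mathbf E(D')\to\mathbf E(C')$, and the resulting map $V(D')\to C'$ is a linear map into $\eps\Lie(C')$. This linear map is the Grothendieck--Messing obstruction
\[
\ob(f)\in\Hom(V(D_k),\Lie(C_k))=P(D)\otimes P(C^{\rm t}).
\]
It is killed by $2$. Hence twice the map $\mathbf E(D')\to C'$ descends to a homomorphism $f^\sharp:D'\to C'$, which is the unique lift of $2f$.

If $\tilde x\in\mathbf E(D')$ lifts $x\in D'[2]$, then $2\tilde x\in V(D')$. Over $k$ the map $x\mapsto2\tilde x$ is the universal homomorphism from $D_k[2]$ to a vector group, and it gives the identification $V(D_k)^\vee=P(D)$. Therefore
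\begin{equation}\label{ob}
\langle f^\sharp x,\xi\rangle=1+\eps\ob(f)(x,\xi)\qquad(x\in D'[2],\ \xi\in C'^{\rm t}[2]).
\end{equation}
We will use four properties.

{\bf (i)} The homomorphism $f$ lifts if and only if $\ob(f)=0$.

{\bf (ii)} We have $\ob(gf)=\ob(g)\circ f+g\circ\ob(f)$.

{\bf (iii)} Lifts of $D$ exist. If $D_1$ is one of them, then $D_2\mapsto\ob(1_D:D_1\to D_2)$ is a bijection from the set of lifts to $P(D)\otimes P(D^{\rm t})$.

{\bf (iv)} The tensor $\ob(f^{\rm t})$ is the transpose of $\ob(f)$.

\noindent The first three are Grothendieck--Messing theory [13, Ch.~V, Thm.~1.6]. The last follows from \eqref{ob} and $(f^{\rm t})^\sharp=(f^\sharp)^{\rm t}$.

Now let $b:D\to D^{\rm t}$ be an even isomorphism over $R$, and put $P:=P(D)$. For a lift $D_1$ of $D$, let $o(D_1)\in P\otimes P$ be the obstruction to lifting $b$ to $D_1\to D_1^{\rm t}$. We measure the difference between two lifts by
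\[
\kappa(x,y):=\ob(1_D:D_1\to D_2)(x,by),\qquad\kappa\in P\otimes P .
\]
Properties (ii) and (iv) give
\begin{equation}\label{var}
o(D_2)=o(D_1)+\kappa+\kappa^\tau .
\end{equation}
If $b$ lifts to $D_1$, then the lift is a symmetric isomorphism. In that case we write $\theta(D_1)$ for the invariant $\theta$ of its pairing on $D_1[2]$.

\sub{3.2. Lemma.}
{\it The tensor $o(D_1)$ is alternating. If it vanishes, then $\theta(D_1)\in P^{(2)}$.}

\begin{proof}
Write $e_2=c/c^\tau$ over $R$. By lifting $c$ we get a coboundary $\tilde e$ on $D_1[2]\times D_1[2]$ which lifts $e_2$. Let $e_N^\sharp$ be the pairings of $b^\sharp$. For $x,y\in D_1[4]$, the units $e_4^\sharp(x,y)$ and $\tilde e(2x,2y)$ both reduce to $e_4(x,y)^2=e_2(2x,2y)$. Units that agree modulo $\eps$ have the same square. Hence
\[
\tilde e(2x,2y)^2=e_4^\sharp(x,y)^2=e_2^\sharp(2x,2y).
\]
By \eqref{ob} and the faithful flatness of $2:D_1[4]\to D_1[2]$, we get $1+\eps\,o(D_1)=\tilde e^{\,2}$. This is a coboundary, so $\delta(o(D_1))=0$ by Lemma 2.3.

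Suppose that $b$ lifts, and let $e$ be the resulting pairing on $D_1[2]$. Then
\[
e(x+x',y+y')=e(x,y)\,e(x',y')\cdot e(x,y')/e(y,x').
\]
The last factor is a coboundary for the scheme $Z=D_1[2]\times D_1[2]$. By Lemma 2.3, $\theta(D_1)$ is a primitive element of $\cO(D_k[2])^{(2)}$. Thus it lies in $P^{(2)}$.
\end{proof}

\sub{3.3. Lemma.}
{\it If $b$ lifts to both $D_1$ and $D_2$, then $\theta(D_2)=\theta(D_1)+\delta(\kappa)$.}

\begin{proof}
By \eqref{var}, $\kappa$ is symmetric. Let $e_{j,N}$ be the pairings on $D_j$. Let $\rho:D_1\to D_2$ and $\rho':D_2\to D_1$ be the lifts of multiplication by $2$. By uniqueness of lifts we have $\rho'\rho=4$, $\rho\rho'=4$, and $e_{2,N}(\rho x,z)=e_{1,N}(x,\rho'z)$. Put
\[
Z:=D_1[8],\qquad Y_1:=D_1[4],\qquad Y_2:=\Ker(2\rho),\qquad g:=e_{1,8}.
\]
Both $Y_j$ are finite flat closed subschemes of $Z$ which lift $D[4]$. The maps $p_1:=2:Y_1\to D_1[2]$ and $p_2:=\rho:Y_2\to D_2[2]$ both lift $p:=2:D[4]\to D[2]$. We claim that
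\begin{equation}\label{g}
g|_{Y_j\times Y_j}=p_j^*e_{j,2}\quad(j=1,2),\qquad g^2|_{Y_1\times Y_2}=1+\eps\,p^*\kappa .
\end{equation}
The case $j=1$ is clear. For $x,y\in Y_2$, write $y=\rho'z$ locally in the flat topology. Then $4z=\rho y$ and $8z=0$, so
\[
g(x,y)=e_{2,8}(\rho x,z)=e_{2,2}(\rho x,\rho y).
\]
If $x\in Y_1$ and $y\in Y_2$, then $2x\in Y_2$. Hence $g(x,y)^2=e_{2,2}(\rho(2x),\rho y)$, which equals $1+\eps\kappa(2x,2y)$ by \eqref{ob}. This proves \eqref{g}.

As $b$ is even, there is a function $c$ on $Z\times Z$ whose restriction to the $R$-scheme $D[4]\times D[4]$ is a unit satisfying $g=c/c^\tau$. Put $\Delta:=c-gc^\tau$. For $j,l\in\{1,2\}$ we can write
\[
\Delta|_{Y_j\times Y_l}=\eps\,c\,u_{jl},\qquad u_{jl}\in\cO(D_k[4])\otimes\cO(D_k[4]).
\]
By \eqref{g} and Lemma 2.3, we have $\delta(u_{jj})=p^*\theta(D_j)$.

Identify the free $R'$-modules $\cO(Y_1)$ and $\cO(Y_2)$ by any lift of the identity of $\cO(D[4])$. The restriction maps $r_1,r_2$ from $\cO(Z)$ then agree modulo $\eps$, so $(r_1-r_2)\otimes(r_1-r_2)=0$. Applying this to $\Delta$ gives
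\[
u_{11}+u_{22}=u_{12}+u_{21}.
\]
Since $g$ is symmetric, we also have $\Delta+g\Delta^\tau=c(1-g^2)$. Restricting this to $Y_1\times Y_2$ and using \eqref{g} gives
\[
u_{12}+u_{21}^\tau=p^*\kappa .
\]
Thus $u_{11}+u_{22}=p^*\kappa+u_{21}+u_{21}^\tau$. We apply $\delta$ and use the injectivity of $p^*$.
\end{proof}

\sub{3.4. Proof of Theorem 1.1.2 (b).}
By Lemma 2.1, $\fD_{++}$ is closed in $\fD_+$. Consider an $R$-valued point $(D,\cO,b)$ of it, and write $P=\bigoplus_iP_i$. As $\cO\otimes R'$ is a product of copies of $R'$, the Hodge filtration has $\cO$-stable lifts. So $D$ has $\cO$-equivariant lifts. By 3.1 (ii) and (iii), they form a torsor under the tensors $\kappa\in\bigoplus_iP_i\otimes P_i$.

For such a lift $D_1$, the tensor $o(D_1)$ lies in $\bigoplus_iP_i\otimes P_i$, and it is alternating by Lemma 3.2. By \eqref{var} we can change $D_1$ so that $b$ lifts. The equivariant lifts to which $b$ lifts form a torsor under the symmetric tensors in $\bigoplus_iP_i\otimes P_i$. The map $\delta$ sends these tensors onto $P^{(2)}$. By Lemmas 3.2 and 3.3, we can therefore change $D_1$ again so that $\theta(D_1)=0$. Then the lift of $b$ is even.

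This proves formal smoothness. Moreover, the even lifts form a torsor under the alternating tensors in $\bigoplus_iP_i\otimes P_i$, which gives the dimension.\qed

\sub{3.5. Proof of Theorem 1.1.2 (a).}
Let $(M,\Phi)$ be the contravariant Dieudonn\'e module of $D$, and let $b_M$ be its perfect symmetric form. We have $b_M(\Phi x,\Phi y)=2\sigma b_M(x,y)$. If $u\in M$ lifts an element of the Hodge filtration of $M/2M$, then $\Phi u\in2M$ and
\begin{equation}\label{phi}
b_M(\tfrac12\Phi u,\tfrac12\Phi u)=\tfrac12\sigma b_M(u,u).
\end{equation}

Suppose $b$ is even. By (b) the pair $(D,b)$ lifts to $W(k)$, so the Hodge filtration has an isotropic lift $\Fil\subset M$. As $M=\Phi M+\frac12\Phi\Fil$, the two formulas above show that $b_M$ is even.

Conversely, suppose $b_M$ is even. The group $D$ is the orthogonal sum of an ordinary group and a connected group with connected dual. On the ordinary summand $b$ has the form $u+u^{\rm t}$, so it is even there. Thus we may assume that $D$ and $D^{\rm t}$ are connected.

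By \eqref{phi}, the non-degenerate quadratic form $q(x):=b_M(x,x)/2$ vanishes on the Hodge filtration of $M/2M$. The orthogonal Grassmannian of $q$ is smooth, so this filtration has an isotropic lift to $M$. By Fontaine's classification of connected $2$-divisible groups over $W(k)$ by filtered Dieudonn\'e modules [4, Ch.~IV, Sect.~1], the pair $(D,b)$ has a lift $(D',b')$ to $W(k)$.

The function $x\mapsto e_2(x,x)$ is a character of $D'[2]$, hence a $W(k)$-valued point of $D'^{\rm t}[2]$. If this point were non-zero, the closure of the group it generates would be a finite flat subgroup of order $2$. Over $W(k)$ such a group is \'etale or multiplicative [14], and $D'^{\rm t}$ has no such subgroup. So $e_2$ is alternating on $D'[2]$. By (c), $b'$ is even, and hence so is $b$.\qed

\section{Proof of Theorem 1.4 (a) and (b)}

\sub{4.1. Morita equivalence.}
Put $\cO:=O_F\otimes\Z_2$. It is \'etale over $\Z_2$, and $\cB\otimes\Z_2=M_s(\cO)$ for some $s$. In the case (D) the involution is symplectic. Thus $a^*=\beta_0\,{}^{\rm t}a\,\beta_0^{-1}$ for an invertible alternating matrix $\beta_0$. The elements of $\cB^-\otimes\Z_2$ are the products $\beta_0\Sigma$ with $\Sigma$ a symmetric matrix.

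For the perfect symmetric form $\psi(x,\beta_0y)$, the adjoint involution on $M_s(\cO)$ is transposition. Hence $L\otimes\Z_2$ is the orthogonal sum of $s$ copies of a pair $(\cV,b_\cV)$. Here $\cV$ is free of rank $2n$ over $\cO$, and $\cO$ acts on it by self-adjoint operators.

In the same way, for a point of $\cN_H^{\md}$ the pair $(A[2^\infty],\lambda\beta_0)$ is the orthogonal sum of $s$ copies of a pair $(D,b)$. Here $b$ is a symmetric isomorphism for which $\cO$ is self-adjoint. Over $k$, the rational Dieudonn\'e module of $A$ is free over $F\otimes W(k)$. So each $i$-part of the Dieudonn\'e module of $D$ has rank $2n$. As the Hodge filtration is Lagrangian, we get $n_i=n$ for all $i$, which is the determinant condition. By the Serre--Tate theorem, the completion of $\cN^{\md}_{H,W(k)}$ at a $k$-valued point is the space $\fD_+$ of $(D,\cO,b)$.

\sub{4.2. Lemma.}
{\it A point of $\cN_H^{\md}$ with values in any scheme lies in $\cN_H^{\ev}$ if and only if $b$ is even. Moreover, the following are equivalent: $L$ is even; $b_\cV$ is even; $G_{\Z_{(2)}}$ is reductive.}

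\begin{proof}
The pairing on $A[2]=D[2]^s$ attached to $\beta_0\Sigma$ depends only on $\Sigma$ modulo $2$, and it equals $\prod_{j,l}e_2(x_j,\Sigma_{jl}y_l)$. The product of the terms with $j\ne l$ is a coboundary. Every element of $\cO/2\cO$ is a square, so each diagonal term has the form $e_2(ax_j,ay_j)$ with $a\in\cO$. Hence all these pairings are coboundaries if $e_2$ is one. For the converse, take $\Sigma=1$ and restrict to one factor. The same computation shows that $L$ is even if and only if $b_\cV$ is even.

Write $b_\cV={\rm Tr}_{\cO/\Z_2}\circ b_\cO$, with $b_\cO$ perfect and $\cO$-bilinear. If $b_\cV$ is even, then ${\rm Tr}(a^2b_\cO(x,x))\in2\Z_2$ for all $a\in\cO$, so $b_\cO$ is even. Then $b_\cO(x,x)/2$ is a non-degenerate quadratic form over $\cO$. Its proper similitudes with multiplier in $\mathbf G_{m,\Z_2}$ form a reductive closed subgroup scheme of ${\bf GL}_{L\otimes\Z_2}$ with generic fibre $G_{\Q_2}$. So $G_{\Z_{(2)}}$ is reductive. Conversely, if $G_{\Z_{(2)}}$ is reductive, then $\cV\otimes W(k)$ has a basis of weight vectors for a maximal torus of the derived group. The weights are non-zero, so these vectors are isotropic and $b_\cV$ is even (cf.\ [18, Lem.~3.2]).
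\end{proof}

\sub{4.3. Proof of (a).}
The generic fibre of $\cN_H^{\md}$ is smooth of dimension $d$. By Lemma 2.1, the generic fibre of $\cN_H^{\ev}$ is open and closed in it. At a $k$-valued point, the completion of $\cN^{\ev}_{H,W(k)}$ is $\fD_{++}$, by Lemma 4.2. So Theorem 1.1.2 (b) shows that $\cN_H^{\ev}$ is smooth of relative dimension $d$.

Suppose $L$ is even. At a geometric point of $\Sh(G,\cX)/H_2$, the $2$-adic Tate module is isomorphic to $L\otimes\Z_2$, compatibly with $\cB$ and, up to a unit, with $\psi$. So the Shimura variety lies in $\cN^{\ev}$. Its image in the generic fibre of $\cN^{\ev}_{H,O_{(v)}}$ is closed and of pure dimension $d$, hence also open. By smoothness, the closure $\cN_H$ of this image is open and closed in $\cN^{\ev}_{H,O_{(v)}}$.

The limit of the $\cN_H$ is a flat closed subscheme of $\cN^{\ev}_{O_{(v)}}$ with generic fibre $\Sh(G,\cX)/H_2$. Therefore it is $\cN$. Thus $\cN$ is a union of connected components of $\cN^{\ev}_{O_{(v)}}$ and has the same local rings. In particular $\cN$ is smooth.\qed

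\sub{4.4. Proof of (b).}
Let $N$ be the covariant Dieudonn\'e module of $D$. By Subsection 4.1, an isomorphism as in (b) amounts to an $\cO$-linear isometry $\cV\otimes W(k)\simeq N$. Both sides are orthogonal sums, indexed by $i$, of perfect symmetric forms of rank $2n$. The left side is even, and every even perfect form over $W(k)$ is hyperbolic [18, Prop.~3.4 (a)]. So the isometry exists if and only if $N$ is even. By Theorem 1.1.2 (a) and Lemma 4.2, this means that $y\in\cN_H^{\ev}(k)$.\qed

\section{Proof of Theorem 1.4 (c)}

By Section 4, it remains to show that $L$ is even if $\cN$ is smooth. In this section and the next, $k=\overline{\mathbf F}_2$.

\sub{5.1. Lemma.}
{\it The scheme $\cN$ has a $k$-valued point of $2$-rank $0$.}

\begin{proof}
Choose a maximal torus of $G_{\mathbf R}$ through which a point of $\cX$ factors, and an elliptic maximal torus of $G_{\Q_2}$ [16, Thm.~6.21]. By weak approximation in $\Lie(G)$, some maximal torus $T\subset G$ is conjugate to the first under $G(\mathbf R)$ and to the second under $G(\Q_2)$. It gives a special point whose abelian variety $A$ has complex multiplication and on which $T(\Q)$ acts by quasi-isogenies. As $A$ has potentially good reduction, this point specializes to a point of $\cN(k)$.

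The rational Tate module of the multiplicative part of $A[2^\infty]$ is an isotropic $B$-submodule of $W\otimes\Q_2$ which is stable under $T$. If it were non-zero, its stabilizer would be a proper parabolic subgroup of $G_{\Q_2}$, as $n\ge2$. This contradicts the ellipticity of $T_{\Q_2}$.
\end{proof}

\sub{5.2. Proposition.}
{\it If $\cN$ is smooth over $O_{(v)}$ at a point $y\in\cN(k)$ of $2$-rank $0$, then $L$ is even.}

\begin{proof}
Let $O$ be the completed strict henselization of $O_{(v)}$. Let $\pi$ be a uniformizer of $O$, and let $r$ be the valuation of $2$. The completion of $\cN_O$ at $y$ is $\Spf\cR$ with $\cR=O[[t_1,\dots,t_d]]$, and it is closed in $\fD_{+,O}$. Let $(D,b)$ be the resulting pair over $\cR$. Let $\cH$ be its contravariant de Rham module, with form $b_\cH$, connection $\nabla$ relative to $O$, and isotropic Hodge filtration $\Fil$. Thus $\cH/\Fil=\Lie(D^{\rm t})$.

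We first show that
\begin{equation}\label{hor}
\text{$\Fil/\pi\Fil$ contains no non-zero horizontal element.}
\end{equation}
For a derivation $\partial$, put $\kappa_\partial(x,x'):=b_\cH(\nabla_\partial x,x')$ on $\Fil$. We have $2\kappa_\partial(x,x)=\partial b_\cH(x,x)=0$. As $\cR$ is torsion free, $\kappa_\partial$ is a sum of alternating forms on the $i$-parts of $\Fil$. Such sums form a free module of rank $d$. The Kodaira--Spencer map $\partial\mapsto\kappa_\partial$ is injective modulo the maximal ideal, so it is an isomorphism onto this module. A horizontal element of $\Fil/\pi\Fil$ is therefore in the kernel of all such forms. As $n\ge2$, it is zero. This proves \eqref{hor}.

Let $w\in D^{\rm t}[2](\cR)$ be the character $x\mapsto e_2(x,x)$. Over an algebraically closed field of characteristic $2$ this character is trivial. Indeed, the multiplicative part of $D[2]$ is isotropic, and its complement has no non-trivial character. Hence $w\equiv0$ modulo $\pi$.

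As $y$ has $2$-rank $0$, $D^{\rm t}$ is a formal Lie group. Modulo $2$, multiplication by $2$ factors through Frobenius. So in coordinates
\[
[2](x)=2x+h\,x^{(2)}+2g_2(x)+g_4(x).
\]
Here $x^{(2)}$ is the vector of squares of the coordinates, $h$ lifts the Hasse--Witt matrix, and $g_j$ has order at least $j$.

Suppose $w\ne0$. Write $w=\pi^cw_1$, where $c\ge1$ and the reduction $\bar w_1$ of $w_1$ modulo $\pi$ is non-zero. We look at the terms of lowest $\pi$-adic order in $[2](w)=0$.

If $c>r$, we get $\bar w_1=0$, which is false.

If $c=r$, we get $\bar w_1=a\,\bar h\,\bar w_1^{(2)}$ for some $a\in k^\times$. The Hasse--Witt map is nilpotent at $y$, so $\bar w_1$ vanishes at $y$. Its order $m\ge1$ of vanishing then satisfies $m\ge2m$, which is absurd.

If $c<r$, we get $\bar h\,\bar w_1^{(2)}=0$. Modulo $\pi$, Frobenius induces an injection $(\cH/\Fil)^{(2)}\to\cH$ which is horizontal for the canonical connection on the source. Its composite with the projection to $\cH/\Fil$ is $\bar h$. So the image of $\bar w_1^{(2)}$ contradicts \eqref{hor}.

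Thus $w=0$. At any $O$-valued point of $\Spf\cR$, the form on the Tate module of $D$ is therefore even. This form is isomorphic to a unit multiple of $b_\cV$, so $L$ is even by Lemma 4.2.
\end{proof}

Lemma 5.1 and Proposition 5.2 complete the proof of Theorem 1.4 (c).

\section{Proof of Theorem 1.4 (d)}

\sub{6.1. Lemma.}
{\it Let $D$ be a $2$-divisible group of height $2n$ over $k[[t_1,\dots,t_m]]$, with a symmetric isomorphism $b:D\to D^{\rm t}$. Then its Kodaira--Spencer map has generic rank at most $n(n-1)/2$.}

\begin{proof}
Let $(M,\Phi,\nabla,b_M)$ be the Dieudonn\'e module over $W(k)[[t_1,\dots,t_m]]$, for the Frobenius lift $t_j\mapsto t_j^2$. Put $\cH:=M/2M$, with form $b_\cH$ and Hodge filtration $\Fil$. Choose a basis $u_1,\dots,u_n,u_1',\dots,u_n'$ of $M$ such that the $u_j$ lift a basis of $\Fil$. Write $b_M(u_j,u_j)=2a_j$. The elements $\frac12\Phi u_j$ and $\Phi u_j'$ form another basis of $M$. Verschiebung gives a surjection $\Upsilon:\cH\to\Fil^{(2)}$ which sends $\frac12\Phi u_j$ to $u_j^{(2)}$ and kills the $\Phi u_j'$. It is horizontal for the connection that kills the $u_j^{(2)}$.

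For $x\in\cH$ write $\Upsilon x=\sum x_ju_j^{(2)}$, and put $\ell(x):=\sum a_jx_j$. Then $b_\cH(x,x)=\ell(x)^2$. Indeed, both sides are additive and Frobenius linear, and they agree on the second basis by the computation \eqref{phi}. Write $\ell=b_\cH(\,\cdot\,,z)$. As $\ell$ vanishes on the Lagrangian submodules $\Fil$ and $\Ker\Upsilon$, we have $z\in\Fil$ and $\Upsilon z=0$.

Let $\partial=\partial/\partial t_l$, and let $\kappa=\kappa_\partial$ be the form on $\Fil$ defined as in Proposition 5.2. It is symmetric. Differentiating $b_M(u_j,u_j)=2a_j$ gives $\kappa(u_j,u_j)=\partial a_j$ modulo $2$. Differentiating $\ell(x)=0$ for $x\in\Fil$ then gives
\begin{equation}\label{ks}
\kappa(x,z)=\sum_j x_j\,\kappa(u_j,u_j)\qquad(x\in\Fil).
\end{equation}

If $z=0$, then every $a_j$ is divisible by $2$. So $\kappa$ is alternating, and the bound follows.

If $z\ne0$, we pass to the fraction field and regard the difference of the two sides of \eqref{ks} as a linear map from symmetric forms to $\Fil^\vee$. The alternating forms give all the functionals that vanish on $z$. A form with $\kappa(z,z)\ne0$ gives a functional that does not vanish on $z$, because $\Upsilon z=0$. So the map is onto, and its kernel has dimension $n(n+1)/2-n=n(n-1)/2$.
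\end{proof}

\sub{6.2. The split case.}
Suppose $\cO=\Z_2^g$, where $g=[F:\Q]$. Then $(D,b)$ is an orthogonal sum of $g$ pairs of height $2n$. On a smooth locally closed subscheme of $\cN^{\md}_{H,k}$, the Kodaira--Spencer map of $D$ is injective. Lemma 6.1 therefore gives $\dim\cN^{\md}_{H,k}\le d$.

The deformation space of each of the $g$ pairs is defined by an ideal $J$ in a power series ring over $W(k)$ in $n^2$ variables. Let $\mathfrak m$ be the maximal ideal of this ring. For $N$ large, the obstruction to lifting $b$ modulo $\mathfrak mJ+\mathfrak m^N$ is an $n\times n$ matrix whose entries generate $J/\mathfrak mJ$. This matrix is symmetric by 3.1 (iv). So $J$ has $n(n+1)/2$ generators.

Thus the complete local ring of $\cN^{\md}_{H,W(k)}$ at a $k$-valued point is a quotient of a power series ring in $gn^2$ variables by $gn^2-d$ elements. By the dimension bound, these elements together with $2$ form a regular sequence. This proves the first assertion of (d).

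\sub{6.3. The non-split case.}
Suppose that $L$ is even and that some prime $\mathfrak p$ of $F$ above $2$ has degree $f\ge2$. We will show that $\dim\cN^{\md}_{H,k}\ge d+1$, which rules out flatness. Index the homomorphisms $\cO\to k$ belonging to $\mathfrak p$ by $\Z/f\Z$, in such a way that Frobenius raises the index by $1$.

Let $\cH_i$ be the $i$-part of the de Rham module of $D$ over $\cN^{\ev}_{H,W(k)}$. By Theorems 1.1.2 (a) and 1.4 (a), its form is even, so it carries a non-degenerate quadratic form. On the special fibre, the Hodge filtration $\Fil_i$ and the image $C_i$ of Frobenius are totally singular subbundles of rank $n$. This can be checked at closed points, where it follows from the formulas of Subsection 3.5.

At the point given by Lemma 5.1 the Hasse--Witt map is nilpotent. So $\Fil_i\cap C_i\ne0$ there for some $i$, say for $i=0$. Hence the scheme $Y:=\mathbf P(\Fil_0)\cap\mathbf P(C_0)$ of lines contained in both subbundles is non-empty. It is the intersection of two subschemes of dimension $d+n-1$ in a smooth quadric bundle of dimension $d+2n-2$. Therefore $Y$ has a component of dimension at least $d$. Let $K_1$ be an algebraic closure of its function field.

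We obtain a point $y\in\cN_H^{\ev}(K_1)$, the Dieudonn\'e module $M=\bigoplus M_i$ of its group $D$, and a singular line in $M_0/2M_0$. Choose a hyperbolic pair $z,z'\in M_0$ such that $z$ lifts a generator of the line, and let $M'$ be its orthogonal complement in $M_0$. The lattice
\[
\Lambda:=\{x\in M_0\mid b_M(x,z)\in2W(K_1)\}=\langle z,2z'\rangle\oplus M'
\]
contains $\Phi M_{-1}$ and $2\Phi^{-1}M_1$, because their reductions $C_0$ and $\Fil_0$ are isotropic and contain the line.

Let $a$ be an indeterminate, let $K$ be an algebraic closure of $K_1(a)$, and extend scalars to $W(K)$. With $[a]$ the Teichm\"uller lift, put
\[
M_0(a):=\langle z,\ z'+\tfrac12[a]z\rangle\oplus M'.
\]
This lattice is self-dual and contains $\Lambda$. Let $M(a)$ be obtained from $M$ by replacing $M_0$ with $M_0(a)$. As $f\ge2$, the lattices $M_{\pm1}$ are unchanged, and $M_0(a)$ contains $\Phi M_{-1}$ and $2\Phi^{-1}M_1$. By duality, $\Phi M_0(a)\subset M_1$ and $2\Phi^{-1}M_0(a)\subset M_{-1}$. So $M(a)$ is a self-dual Dieudonn\'e module with $\cO$-action. Through the corresponding quasi-isogeny, $M(a)^s$ defines a point $y'\in\cN_H^{\md}(K)$.

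Let $K_0\subset K$ be the algebraic closure of the residue field of $y'$ on $\cN^{\md}_{H,k}$. Then $M(a)$ descends to $W(K_0)$. The set of vectors $x\in M_0(a)$ with $b_M(x,x)\in2W(K)$ is $\Lambda$. Exactly two even self-dual lattices contain $\Lambda$, namely $M_0$ and $\langle z/2,2z'\rangle\oplus M'$. Hence $\Lambda$ and $M_0$ also descend to $W(K_0)$. So $y$ and the line are defined over $K_0$, which gives $K_1\subset K_0$. Then $z$, $z'$, and $M_0(a)$ are all defined over $W(K_0)$, which gives $a\in K_0$. Thus $K_0=K$ has transcendence degree at least $d+1$ over $k$. This ends the proof of the Main Theorem.\qed

\section{Proof of Theorem 1.5}

In this section $R'\to R$ is a surjection of artinian local $W(k)$-algebras with residue field $k$, whose kernel has square zero and carries the trivial divided powers. We allow $R'=R$. For a $2$-divisible group $D$ over $R$, let $\cH(D)$ be the value at $R'$ of Messing's covariant crystal. A lift $D'$ of $D$ defines a direct summand $V(D')\subset\cH(D)$. The next result is a Grothendieck--Messing theorem for quadratic forms. In it, $b$ need not be an isomorphism or even an isogeny.

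\sub{7.1. Proposition.}
{\it To each even homomorphism $b:D\to D^{\rm t}$ over $R$ one can attach a quadratic form $q_b$ on $\cH(D)$, compatibly with base change, such that the following properties hold.

{\bf (a)} The polar form of $q_b$ is the bilinear form induced by $b$. If $R'=R=k$, then $b$ induces an even form on the covariant Dieudonn\'e module, and $q_b$ is the reduction of half its restriction to the diagonal.

{\bf (b)} We have $q_{f^{\rm t}bf}=q_b\circ f$, $\ q_{b+b'}=q_b+q_{b'}$, and $q_{u+u^{\rm t}}(x)=\langle x,ux\rangle$.

{\bf (c)} If $R'\to R$ is small, then $b$ lifts to an even homomorphism $D'\to D'^{\rm t}$ if and only if $q_b$ vanishes on $V(D')$.}

\begin{proof}
First let $b$ be an isomorphism. Let $\cR=W(k)[[t_1,\dots,t_m]]$ be the ring of the space $\fD_{++}$ of $(D_k,b_k)$. The universal de Rham form $b_\cR$ is even, by Theorem 1.1.2 (a) applied at a geometric generic point of $\cR/2\cR$. Put $q(x):=b_\cR(x,x)/2$. Lift the classifying map $\cR\to R$ to $R'$, and let $q_b$ be the pull back of $q$.

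If two lifts differ by $\eta_j$ on $t_j$, then the crystal identifies the two pull backs by $x\mapsto x+\sum\eta_j\nabla_jx$. This respects the quadratic forms, because $\partial_j(q(x))=b_\cR(x,\nabla_jx)$ and $\eta_j\eta_l=0$. Thus $q_b$ is well defined and is compatible with isomorphisms and base change. It can be computed by halving the bilinear form on any even family over a power series ring over $W(k)$ from which $(D,b)$ is pulled back. Hence it is compatible with orthogonal sums and with $b\mapsto-b$, and it equals $\langle x,\xi\rangle$ for the hyperbolic pairing on $D\oplus D^{\rm t}$. Property (a) is clear.

As $q$ vanishes on the universal Hodge filtration, $q_b$ vanishes on $V(D_1)$ for each even lift $D_1$. Such a lift exists. If another lift $D'$ differs from $D_1$ by $\kappa$, then the restriction of $q_b$ to $V(D')$ is $\eps\kappa(x,x)$. It vanishes exactly when $\kappa$ is alternating. By Subsection 3.4, this gives (c).

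Now let $b$ be arbitrary. We can write $b=f^{\rm t}b_Cf$ with $f:D\to C$ and with $b_C$ an even isomorphism. For instance, take $C=D\oplus D^{\rm t}$, and let $b_C$ be the sum of $b$ and the hyperbolic pairing. Put $q_b:=q_{b_C}\circ f$.

To see that this is independent of the choice, take the orthogonal difference of two choices. We are reduced to showing that $f^{\rm t}b_Cf=0$ implies $q_{b_C}\circ f=0$. In that case
\[
(x,\xi,y)\mapsto(x,\ \xi-f^{\rm t}b_Cy,\ y+fx)
\]
is an automorphism of the orthogonal sum of the hyperbolic pair $D\oplus D^{\rm t}$ and $(C,b_C)$. It therefore preserves the form $\langle x,\xi\rangle+q_{b_C}(y)$. Evaluating at $(x,0,0)$ gives $q_{b_C}(fx)=0$.

Properties (a) and (b) follow from this independence. For (c), take $C=D\oplus D^{\rm t}$ as above. Then $b$ has an even lift to $D'$ if and only if $b_C$ has an even lift to $D'\oplus D'^{\rm t}$. By (b) we have $q_{b_C}(x,\xi)=q_b(x)+\langle x,\xi\rangle$. As $V(D')$ and $V(D'^{\rm t})$ annihilate each other, (c) follows from the case of an isomorphism.
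\end{proof}

Let $\cB$ be as in Theorem 1.5. A \emph{system} on a finitely generated projective $\cB\otimes R$-module consists of an alternating form $\psi$ with $\psi(ax,y)=\psi(x,a^*y)$, and of quadratic forms $q_\beta$, additive in $\beta\in\cB^-$. We require that $q_\beta$ have polar form $\psi(x,\beta y)$, and that
\[
q_\beta(ax)=q_{a^*\beta a}(x),\qquad q_{a-a^*}(x)=\psi(x,ax)\qquad(a\in\cB).
\]
A system is \emph{perfect} if $\psi$ is perfect.

\sub{7.2. Lemma.}
{\it Let $R'\to R$ be small. Given two perfect systems over $R'$, every isomorphism between their reductions to $R$ lifts.}

\begin{proof}
We first show that every system over $k$ can be written as
\[
\psi(x,y)=g(x,y)-g(y,x),\qquad q_\beta(x)=g(x,\beta x),
\]
with $g$ bilinear and $g(ax,y)=g(x,a^*y)$. By adding a summand with the zero system, we may assume that the module is free over $\cB\otimes k$, with basis $(x_j)$. The linear forms $a\mapsto g(x_j,ax_l)$ can be prescribed freely. Take $\psi(x_j,ax_l)$ for $j<l$, and $0$ for $j>l$. For $j=l$, take any extension of $\beta\mapsto q_\beta(x_j)$; one exists because $\cB^-$ is a direct summand of $\cB$. The system defined by $g$ has the same values $\psi(x_j,ax_l)$ and $q_\beta(x_j)$ as the given one, and these values determine a system.

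Now lift the given isomorphism as a map of projective modules. The two systems then differ by $\eps$ times a system over $k$, which comes from some $g$. Write $g(x,y)=\psi(x,uy)$, where $\psi$ is the perfect form and $u$ is $\cB$-linear. The automorphism $1+\eps u$ changes $\psi$ by $\eps(g(x,y)-g(y,x))$ and $q_\beta$ by $\eps g(x,\beta x)$. So it corrects the lift.
\end{proof}

\sub{7.3. End of the proof of Theorem 1.5.}
By Proposition 7.1 (a), the forms $q_\beta$ on $M:=M_y^\vee$ take values in $W(k)$. Let $\fD$ and $\mathfrak L$ be the two completions in the theorem. For $A\in\fD(R)$, the module $\cH(A[2^\infty])$ is free over $R'$ and has projective reduction over $\cB\otimes k$. Hence it is projective over $\cB\otimes R'$. By Proposition 7.1, the polarization and the forms $q_{\lambda\beta}$ make it a perfect system.

Let $\tilde\fD(R)$ be the set of pairs $(A,\gamma)$, where $A\in\fD(R)$ and $\gamma$ is an isomorphism from the system of $A$ over $R$ to $M\otimes R$ that lifts the identity. By Lemma 7.2, the projection $\tilde\fD\to\fD$ is formally smooth. The rule $(A,\gamma)\mapsto\gamma(V(A[2^\infty]))$ defines a morphism $\tilde\fD\to\mathfrak L$, by Proposition 7.1 (c) applied to the constant lift of $A$ along the split small extension $R\oplus k\eps\to R$.

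This morphism is formally smooth as well. Indeed, consider a small extension and a lift of the filtration that lies in $\mathfrak L(R')$. Lift $\gamma$ by Lemma 7.2, and use it to transport the filtration. The theorems of Grothendieck--Messing and Serre--Tate give a lift of $A$ with its $\cB$-action and polarization. This lift lies in $\fD(R')$ by Proposition 7.1 (c).

Over $k[\eps]$, the crystal provides a canonical choice of $\gamma$. This splits the tangent map of $\tilde\fD\to\fD$. By Grothendieck--Messing theory and Proposition 7.1 (c), the resulting map from the tangent space of $\fD$ to that of $\mathfrak L$ is bijective. Choose a section of $\tilde\fD\to\fD$ with this differential. The composite $\fD\to\mathfrak L$ is then a closed embedding. The two formally smooth morphisms from $\tilde\fD$ have the same relative dimension, so the local rings of $\fD$ and $\mathfrak L$ have the same Hilbert--Samuel function. Hence the closed embedding is an isomorphism.\qed

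\end{document}
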